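\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newcommand{\qed}{{\hspace*{\fill}\mbox{$\Box$}}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\gl}{\lambda}

\title{Bounding a partition function by splitting\\ the spins at a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spin system on a graph $G$ is specified by non-negative weights,
one for each spin at each vertex and one for each pair of spins on
each edge. Galvin showed that if $G$ is bipartite and biregular, then
the partition function is bounded by a product of powers of partition
functions of complete bipartite graphs. We prove this theorem in full
by a short induction. Dividing the spins allowed at one vertex into
two groups divides the partition function into two summands, while
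the two resulting bounds add up to at most the original bound. When
no division is left to make on one side of $G$, the bound is an
identity. The only tool is the inequality between the arithmetic and
geometric means.
\end{abstract}

\section{Introduction and statement of results}

For a finite simple graph $G$ and a finite graph $H$, possibly with
loops, let $Hom(G,H)$ be the set of maps $V(G)\rightarrow V(H)$ that
send edges to edges. Extending an entropy argument of Kahn
\cite{Kahn} for independent sets, Galvin and Tetali
\cite{GalvinTetali} proved the following.

\begin{thm} \label{thm-gt}
If $G$ is bipartite and $d$-regular with $N$ vertices, then every $H$
satisfies
$$
|Hom(G,H)| \leq |Hom(K_{d,d},H)|^{\frac{N}{2d}}.
$$
\end{thm}

Our subject is Galvin's extension \cite{Galvin} of this bound to spin
systems. The {\em spins} are $1,\ldots,m$. A {\em system of weights}
$W$ on $G$ consists of a real number $\gl_{i,v}\geq 0$ for each spin
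$i$ and vertex $v$, and a real number
$\gl_{ij,uv}=\gl_{ji,uv}\geq 0$ for each pair of spins $i,j$ and edge
$uv$. Its {\em partition function} is
$$
Z^W(G)=\sum_{f:V(G)\rightarrow\{1,\ldots,m\}}~
\prod_{v\in V(G)}\gl_{f(v),v}\prod_{uv\in E(G)}\gl_{f(u)f(v),uv}.
$$
The hard-core, Ising and Potts models all have this form, even when
their parameters vary over the graph.

Let $a$ and $b$ be positive integers. We call $G$ {\em
$(a,b)$-biregular} if it has a bipartition $\cE_G\cup\cO_G$ in which
all degrees in $\cE_G$ are $a$ and all degrees in $\cO_G$ are $b$.
Let $N(v)$ denote the neighbourhood of $v$. Given $v\in\cO_G$, take
the star joining $v$ to $N(v)$ and replace its centre by $a$ copies
of itself. The result is a complete bipartite graph $K_{a,b}$, one of
whose classes is $N(v)$. Each of its vertices and edges inherits the
weights of the vertex or edge of $G$ from which it came, and we call
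this system of weights $W^v$. The main theorem of \cite{Galvin}
(Theorem 1.3 there) reads as follows.

\begin{thm} \label{thm-main}
Every system of weights $W$ on an $(a,b)$-biregular graph $G$
satisfies
$$
Z^W(G)\leq\prod_{v\in\cO_G}\left(Z^{W^v}(K_{a,b})\right)^{\frac{1}{a}}.
$$
\end{thm}

Theorem \ref{thm-gt} is the case in which $a=b=d$, all vertex weights
are $1$, and every edge carries the adjacency matrix of $H$. Allowing
general $a$ and $b$, and vertex weights in $\{0,1\}$, gives the bound
for list homomorphisms in \cite[Theorem 1.4]{Galvin}.

\medskip

The proof in \cite{Galvin} starts with list homomorphisms, which it
handles by entropy and Shearer's Lemma (see \cite{Samotij} for a
recent account of that method). It reaches general weights through
rational approximation, a random target graph, a second moment
estimate and a limit.

The shortest earlier route that we know is that of Lubetzky and Zhao
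\cite[Section 6]{LubetzkyZhao}. It is presented for Theorem
\ref{thm-gt} in \cite[Section 3]{Zhao}, and it adapts readily to
Theorem \ref{thm-main}. One sums out the spin at each $v\in\cO_G$ to
get a function $F_v$ of the spins on $N(v)$, views the weights on
$\cE_G$ as a product measure, and recognizes $\|F_v\|_a^a$ as
$Z^{W^v}(K_{a,b})$. The work is then done by Finner's inequality
\cite{Finner}, which gives $\int\prod_v F_v\leq\prod_v\|F_v\|_a$
whenever each coordinate is an argument of exactly $a$ of the
functions. That inequality has its own proof, an induction over
general set systems and functions. Each step removes a coordinate by
H\"older's inequality and replaces the functions involving it by
their partial $L^a$ norms.

\medskip

The point of this note is that no intermediate theorem is needed,
because Theorem \ref{thm-main}, exactly as stated, is an adequate
induction hypothesis. As a function of the weights at a single vertex
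of $\cE_G$, its left side is linear. Its right side is a constant
times the geometric mean of $a$ non-negative linear functions, and so
is superadditive. It is therefore enough to treat systems in which
each vertex of $\cE_G$ is restricted to one spin, and for these the
two sides are equal.

Section \ref{sec-proof} carries this out, using only the
arithmetic-geometric mean inequality
\begin{equation} \label{amgm}
(t_1\cdots t_a)^{\frac{1}{a}}\leq\frac{t_1+\cdots+t_a}{a}
\qquad (t_1,\ldots,t_a\geq 0).
\end{equation}
The graphs and the edge weights stay fixed throughout, and the only
operation performed is to set some vertex weights to zero. There are
no entropies, norms or limits, and hard constraints need no separate
treatment.

The one tool is itself a special case of the theorem. To see this,
let $G$ be a star with centre $u\in\cE_G$ and leaves
$v_1,\ldots,v_a$. Take $m=a$ and all vertex weights equal to $1$, and
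put $\gl_{ii,uv_k}=t_{i+k}^{1/a}$ (with $i+k$ read modulo $a$) and
$\gl_{ij,uv_k}=0$ for $i\neq j$. Theorem \ref{thm-main} then says
that $a(t_1\cdots t_a)^{1/a}\leq t_1+\cdots+t_a$.

\medskip

The ingredients of the argument have precedents. It shares with
Finner's proof the strategy of treating one coordinate at a time,
which goes back to Loomis and Whitney \cite{LoomisWhitney}. Its last
line is the classical proof that the geometric mean is superadditive,
a fact that is also the two-summand, equal-exponent case of
H\"older's inequality. The closest relative of our splitting step
comes from database theory, where the superadditivity of a similar
product bound, under division of the range of one variable, is used
to sample from joins; see Deng, Lu and Tao \cite{DengLuTao} and
Capelli, Irwin and Salvati \cite[Section 5.3]{CIS}. For spin systems,
induction by conditioning on a spin, with vertex-dependent weights,
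was used by Sah, Sawhney, Stoner and Zhao \cite{SSSZ} to extend
Theorem \ref{thm-gt} to triangle-free graphs. Lee and Seo
\cite{LeeSeo} use it for lower bounds, and they too compare a linear
and a concave function of the weights at a vertex. Those two
inductions delete the vertex, which changes the degrees and leaves
substantial local inequalities to prove. Our contribution is to apply
the splitting directly to the two sides of Theorem \ref{thm-main},
where (\ref{amgm}) is all that remains.

\section{Proof of Theorem \ref{thm-main}} \label{sec-proof}

Fix $G$ and $m$, and abbreviate
$$
Z=Z^W(G),\qquad Z_v=Z^{W^v}(K_{a,b}),\qquad
B=\prod_{v\in\cO_G}Z_v^{1/a}.
$$
Say that spin $i$ is {\em allowed} at $u\in\cE_G$ if $\gl_{i,u}>0$.
We prove that $Z\leq B$ by induction on the number of such pairs
$(i,u)$.

\medskip

Suppose first that no vertex of $\cE_G$ has two allowed spins. (This
includes the base of the induction.) For each $u\in\cE_G$ choose a
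spin $x(u)$ such that no other spin is allowed at $u$. With these
spins fixed, the spins in the opposite class can be summed over
independently, both in $G$ and in each $K_{a,b}$. A vertex
$v\in\cO_G$, or any one of its copies, contributes the factor
$s_v=\sum_j\gl_{j,v}\prod_{u\in N(v)}\gl_{x(u)j,uv}$. Thus
$$
Z=\prod_{u\in\cE_G}\gl_{x(u),u}\prod_{v\in\cO_G}s_v
\qquad\mbox{and}\qquad
Z_v=s_v^{\,a}\prod_{u\in N(v)}\gl_{x(u),u}.
$$
Each $u\in\cE_G$ lies in exactly $a$ of the sets $N(v)$, so $Z=B$.

\medskip

Now suppose that some $u\in\cE_G$ has at least two allowed spins, and
let $i$ be one of them. Form $W'$ from $W$ by setting $\gl_{j,u}=0$
for all $j\neq i$, and form $W''$ from $W$ by setting $\gl_{i,u}=0$.
Both systems have fewer allowed pairs than $W$. We mark the
quantities belonging to them with one and two primes.

Sorting configurations by whether $u$ has spin $i$ gives $Z=Z'+Z''$.
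If $v\in N(u)$, then $u$ occurs exactly once in the $K_{a,b}$ built
from $v$, so in the same way $Z_v=Z_v'+Z_v''$. Hence there is
$\theta_v\in[0,1]$ with
$$
Z_v'=\theta_vZ_v\qquad\mbox{and}\qquad Z_v''=(1-\theta_v)Z_v
$$
(any value will do if $Z_v=0$). If $v\in\cO_G\setminus N(u)$, then
$Z_v'=Z_v''=Z_v$. Therefore
\begin{eqnarray}
Z~=~Z'+Z'' & \leq & B'+B'' \label{step-ind}\\
& = & B\left(\prod_{v\in N(u)}\theta_v^{1/a}
      +\prod_{v\in N(u)}(1-\theta_v)^{1/a}\right) \nonumber\\
& \leq & B\left(\frac{1}{a}\sum_{v\in N(u)}\theta_v
      +\frac{1}{a}\sum_{v\in N(u)}(1-\theta_v)\right)~=~B.
      \label{step-amgm}
\end{eqnarray}
Here (\ref{step-ind}) is the induction hypothesis for $W'$ and $W''$,
and (\ref{step-amgm}) follows from (\ref{amgm}) and $|N(u)|=a$. \qed

\end{document}
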